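# Hudson–Parthasarathy dilations from a single reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Skeide proved that a Markov semigroup on $B(G)$ is spatial if and only if it has a weak Hudson–Parthasarathy dilation, and that such a dilation extends to a reversible one. The known proofs go through the classification of $E_0$-semigroups by product systems. We give a short proof without product systems. Adding one dimension to $G$ before dilating produces a weak dilation $S$ that is already a noise. The cocycle is then $u_t=rS_t(r)$ for an explicit reflection $r$.

## 1. The theorem

We use the definitions of [14]. The spaces on which our semigroups act are nonzero and separable, and time runs over $[0,\infty)$.

A *Markov semigroup* on $B(G)$ is a semigroup $T$ of normal unital completely positive maps, with $T_0=\mathrm{id}$, such that $t\mapsto T_t(b)$ is strongly continuous for every $b$. It is *spatial* if there is a strongly continuous semigroup $(c_t)$ in $B(G)$, with $c_0=1$, such that every map $b\mapsto T_t(b)-c_t^*bc_t$ is completely positive.

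An *$E_0$-semigroup* is a Markov semigroup $\theta$ of $*$-endomorphisms of $B(H)$, where $\dim H=\infty$. For endomorphisms, weak continuity in $t$ implies strong continuity, because $\|\theta_t(a)h\|^2=\langle h,\theta_t(a^*a)h\rangle$. A *weak dilation* of $T$ is an $E_0$-semigroup $\theta$ together with an isometry $\xi:G\to H$ such that $T_t(b)=\xi^*\theta_t(\xi b\xi^*)\xi$.

A *noise* over $B(G)$ consists of an $E_0$-semigroup $S$ on $B(H)$, a normal unital representation $\iota:B(G)\to B(H)$, and an isometry $\omega:G\to H$, such that

$$
S_t(\iota(b))=\iota(b),\qquad \iota(b)\omega=\omega b,\qquad \omega^*S_t(a)\omega=\omega^*a\omega \tag{N}
$$

for all $b\in B(G)$ and $a\in B(H)$. A *cocycle* is a strongly continuous family of unitaries with $u_{s+t}=u_sS_s(u_t)$. It defines an $E_0$-semigroup $\vartheta_t(a)=u_tS_t(a)u_t^*$.

The data $(S,\iota,\omega,u)$ form a *Hudson–Parthasarathy dilation* (*HP-dilation*) of $T$ if

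$$
\omega^*\vartheta_t(\iota(b))\,\omega=T_t(b).
$$

The HP-dilation is *weak* if $(\vartheta,\omega)$ is also a weak dilation of $T$. It is *reversible* if all $S_t$ are automorphisms. An HP-dilation $(\hat S,\hat\iota,\hat\omega,\hat u)$ on $\hat H$ *extends* it if there is a faithful normal unital representation $\pi:B(H)\to B(\hat H)$ with

$$
\hat S_t\circ\pi=\pi\circ S_t,\qquad \hat\iota=\pi\circ\iota,\qquad \hat u_t=\pi(u_t),\qquad \hat\omega^*\pi(a)\hat\omega=\omega^*a\omega .
$$

**Theorem.** *For a Markov semigroup $T$ on $B(G)$ the following are equivalent.*

1. *$T$ is spatial.*
2. *$T$ has a weak HP-dilation with cocycle $u_t=rS_t(r)$, where $r$ is a self-adjoint unitary.*
3. *$T$ has a weak HP-dilation.*

*Moreover, every HP-dilation of $T$ extends to a reversible one.*

### Previous proofs

The equivalence of 1 and 3, with the reversible extension, is the main theorem of Skeide [14], which dates from 2008. His proof starts from Bhat's weak dilation [4]. It then uses:

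- the product system of that dilation, and the theorem that it has a unit exactly when $T$ is spatial [2, 5];
- Arveson's construction, from a product system with a unit, of a second $E_0$-semigroup with an invariant vector state [1];
- Arveson's theorem that $E_0$-semigroups with isomorphic product systems are cocycle conjugate [1];
- a dimension count, with a case distinction, to match the two Hilbert spaces;
- the Arveson–Kishimoto extension theorem [3], for reversibility.

The memoir [13] treats more general algebras and is more self-contained. It follows the same plan, with product systems of Hilbert modules. I know of no other proof. Quantum stochastic calculus [9] gives HP-dilations only under hypotheses on the generator.

### What is new

The earlier proofs construct a dilation and a noise separately, and then need a classification theorem to compare them. Here one semigroup plays both roles, so nothing has to be compared. All five steps listed above disappear, and the cocycle identity and the continuity of the cocycle are immediate. This construction (Section 2) and the resulting statement 2 are, to my knowledge, new. The dilation is not minimal, and the theorem does not ask for minimality.

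The other ingredients have known sources. The block semigroup in Step 1 is a special case of the Powers sum [12, 15], and is a corner of the kernel in the proof of [6, Theorem 3.4]. In [6] it serves to embed one product system in another. Section 3 is an operator version of the converse computation in that same proof. The isometries $V_t$ in Section 4 go back to Powers [11].

### What is used

Apart from textbook operator theory, we keep only the starting point of [14].

**Bhat's theorem** [4, Theorem 4.7]. *Every Markov semigroup on $B(F)$, with $F$ separable, has a weak dilation.*

This holds for all Markov semigroups and does not involve spatiality, noises or cocycles. We need neither minimality nor uniqueness. The appendix proves the statement directly, so that no product system theory enters through this citation.

We also use a standard observation. Let $(\theta,\xi)$ be a weak dilation of $T$, and put $p=\xi\xi^*$. Then $\theta_t(p)$ is a projection with $\xi^*\theta_t(p)\xi=T_t(1)=1$. Hence, for all $a\in B(H)$,

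$$
\theta_t(p)\xi=\xi,\qquad \xi^*\theta_t(a)\xi=\xi^*\theta_t(pap)\xi=T_t(\xi^*a\xi). \tag{1}
$$

The implication $2\Rightarrow3$ is trivial. The next three sections prove the rest.

## 2. Construction of the dilation ($1\Rightarrow2$)

Let $(c_t)$ be as in the definition of spatiality. Since $c_t^*c_t\le T_t(1)=1$, the $c_t$ are contractions. The semigroup $(c_t^*)$ is also strongly continuous, because $\|c_t^*g-g\|^2\le 2\|g\|^2-2\operatorname{Re}\langle g,c_tg\rangle\to0$ as $t\downarrow0$.

**Step 1. Add one dimension and dilate.** On $B(G\oplus\mathbb C)$ define

$$
R_t\begin{pmatrix}b&f\\ f'&\lambda\end{pmatrix}
=\begin{pmatrix}T_t(b)&c_t^*f\\ f'c_t&\lambda\end{pmatrix}.
$$

Entry by entry, $R$ is a strongly continuous semigroup of normal unital maps. If $y$ has upper left entry $b$, then

$$
R_t(y)=(c_t\oplus1)^*\,y\,(c_t\oplus1)+\big((T_t(b)-c_t^*bc_t)\oplus0\big).
$$

So $R_t$ is completely positive, and $R$ is a Markov semigroup.

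Take any weak dilation $\theta$ of $R$, acting on $B(L)$. Write its isometry as $(g,\lambda)\mapsto\gamma g+\lambda\Omega$. Here $\gamma:G\to L$ is an isometry and $\Omega$ is a unit vector orthogonal to $\gamma G$. The two diagonal entries of (1), applied to $R$, give

$$
\gamma^*\theta_t(x)\gamma=T_t(\gamma^*x\gamma),\qquad
\langle\Omega,\theta_t(x)\Omega\rangle=\langle\Omega,x\Omega\rangle
\qquad(x\in B(L)). \tag{2}
$$

**Step 2. One semigroup, two isometries.** Fix a unit vector $e\in G$ and put

$$
H=G\otimes L,\qquad S_t=\mathrm{id}\otimes\theta_t,\qquad \iota(b)=b\otimes1,
$$

$$
\omega g=g\otimes\Omega,\qquad \xi g=e\otimes\gamma g .
$$

Then $S$ is an $E_0$-semigroup. The first two conditions in (N) are obvious, and the third follows from the second identity in (2). So $(S,\iota,\omega)$ is a noise.

Since $\xi b\xi^*=|e\rangle\langle e|\otimes\gamma b\gamma^*$, the first identity in (2) shows that $(S,\xi)$ is a weak dilation of $T$. Finally, $\xi^*\omega=0$ because $\Omega\perp\gamma G$.

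**Step 3. Exchange the two isometries.** As $(\xi-\omega)/\sqrt2$ is an isometry,

$$
r=1-(\xi-\omega)(\xi-\omega)^*
$$

is a self-adjoint unitary. It satisfies $r\omega=\xi$ and $r\xi=\omega$. The unitaries $u_t=rS_t(r)$ are strongly continuous in $t$, and

$$
u_sS_s(u_t)=r\,S_s(r)S_s(r)\,S_{s+t}(r)=u_{s+t}.
$$

The perturbed semigroup is $\vartheta_t(a)=rS_t(rar)r$. By (1) for $(S,\xi)$,

$$
\omega^*\vartheta_t(a)\omega=\xi^*S_t(rar)\xi=T_t(\xi^*rar\xi)=T_t(\omega^*a\omega).
$$

Taking $a=\iota(b)$ shows that we have an HP-dilation of $T$. Taking $a=\omega b\omega^*$ shows that it is weak. ∎

## 3. The converse ($3\Rightarrow1$)

Let $(S,\iota,\omega,u)$ be a weak HP-dilation of $T$. Put

$$
p=\omega\omega^*,\qquad c_t=\omega^*u_t^*\omega .
$$

The family $(c_t)$ is strongly continuous, and $c_0=1$ because $u_0=1$. By (N),

$$
\omega^*\iota(b)=b\omega^*,\qquad \iota(b)p=p\,\iota(b)=\omega b\omega^*.
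$$

Also by (N), $(S,\omega)$ is a weak dilation of the identity semigroup. Applying (1) to $(S,\omega)$ and to $(\vartheta,\omega)$ gives

$$
S_s(p)\omega=\omega,\qquad S_s(p)u_s^*\omega=u_s^*\omega .
$$

Since $pu_t^*p=\omega c_t\omega^*=\iota(c_t)p$, we obtain

$$
c_{s+t}=\omega^*S_s(u_t^*)u_s^*\omega
=\omega^*S_s(pu_t^*p)u_s^*\omega
=\omega^*\iota(c_t)S_s(p)u_s^*\omega=c_tc_s .
$$

Now insert $\iota(b)=\omega b\omega^*+(1-p)\iota(b)(1-p)$ into $T_t(b)=\omega^*u_t\,\iota(b)\,u_t^*\omega$. This gives

$$
T_t(b)-c_t^*bc_t=z_t^*\,\iota(b)\,z_t,\qquad z_t=(1-p)u_t^*\omega .
$$

The right side is completely positive in $b$, so $T$ is spatial. ∎

## 4. The reversible extension

Let $(S,\iota,\omega,u)$ be any HP-dilation of $T$ on $H$. The vectors $a\omega g$, with $a\in B(H)$ and $g\in G$, exhaust $H$. By (N),

$$
\langle S_t(a)\omega g,\,S_t(a')\omega g'\rangle=\langle a\omega g,\,a'\omega g'\rangle .
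$$

So $V_t(a\omega g)=S_t(a)\omega g$ defines a strongly continuous semigroup of isometries on $H$, with

$$
V_t\omega=\omega,\qquad V_ta=S_t(a)V_t .
$$

Every strongly continuous semigroup of isometries extends to a strongly continuous unitary group on a larger Hilbert space [8]. Let $(W_t)_{t\in\mathbb R}$ be such an extension of $V$, on $\hat H\supset H$. The subspaces $W_{-t}H$ increase with $t$, and their union is invariant under the group. We may therefore assume that this union is dense. In particular, $\hat H$ is separable.

Define

$$
\pi(a)\,W_{-t}h=W_{-t}S_t(a)h\qquad(a\in B(H),\ h\in H,\ t\ge0).
$$

This is consistent as $t$ varies: we have $W_{-t}h=W_{-t-s}V_sh$, and

$$
W_{-t-s}S_{s+t}(a)V_sh=W_{-t-s}V_sS_t(a)h=W_{-t}S_t(a)h .
$$

On each subspace $W_{-t}H$ the formula defines a normal unital representation. So $\pi$ extends to a normal unital representation on $\hat H$. It is faithful because $\pi(a)|_H=a$. Moreover,

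$$
W_s\pi(a)W_{-s}\,W_{-t}h=W_{-t}S_{s+t}(a)h=\pi(S_s(a))\,W_{-t}h .
$$

Thus the automorphisms $\hat S_s(x)=W_sxW_{-s}$ satisfy $\hat S_s\circ\pi=\pi\circ S_s$.

Put $\hat\iota=\pi\circ\iota$ and $\hat u_t=\pi(u_t)$, and let $\hat\omega$ be $\omega$ regarded as a map into $\hat H$. The first two conditions in (N) carry over through $\pi$, and the third holds because $W_t\hat\omega=\hat\omega$. The $\hat u_t$ satisfy the cocycle identity for $\hat S$. They are strongly continuous because $\pi$ is normal. Finally, $\hat\vartheta_t\circ\pi=\pi\circ\vartheta_t$ and $\hat\omega^*\pi(a)\hat\omega=\omega^*a\omega$, so

$$
\hat\omega^*\hat\vartheta_t(\hat\iota(b))\hat\omega=\omega^*\vartheta_t(\iota(b))\omega=T_t(b).
$$

This is a reversible HP-dilation extending the given one. The theorem is proved. ∎

**Remark.** Skeide asks whether a non-spatial Markov semigroup can have an HP-dilation that is not weak [14, Observation 2.6]. With these definitions, two known results show that it can.

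Let $T$ be a non-spatial $E_0$-semigroup on $B(G)$. One exists by [10]; see [14, §3] for the agreement of the various notions of spatiality. By [3], there is a strongly continuous unitary group $(u_t)$ on some $G\otimes K$ with $u_t(b\otimes1)u_t^*=T_t(b)\otimes1$. Take $S_t=\mathrm{id}$, $\iota(b)=b\otimes1$, and $\omega g=g\otimes\Omega$ for any unit vector $\Omega\in K$. This is a reversible HP-dilation of $T$. So "weak" cannot be dropped from statement 3.

## Appendix. A proof of Bhat's theorem

This appendix is included only for completeness. It is a version of the construction of Bhat and Parthasarathy [7] and Bhat [4]. Let $R$ be a Markov semigroup on $M=B(F)$.

**The space.** A *word* is a function $a:[0,\infty)\to M$ that equals $1$ except at finitely many points, called its *times*. Put $a^t(s)=a(t+s)$. Given words $a,b$ and $t>0$, choose $0=s_0<\dots<s_n=t$ containing all their times in $[0,t)$, and set

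$$
\Phi_t^{a,b}=\Psi_0\circ\dots\circ\Psi_{n-1},\qquad
\Psi_i(y)=a(s_i)^*R_{s_{i+1}-s_i}(y)\,b(s_i).
$$

Set $\Phi_0^{a,b}=\mathrm{id}$. By the semigroup law the choice of partition does not matter, and

$$
\Phi_{s+t}^{a,b}=\Phi_s^{a,b}\circ\Phi_t^{a^s,b^s}. \tag{3}
$$

For words $a_1,\dots,a_m$, the map $[y_{ij}]\mapsto[\Phi_t^{a_i,a_j}(y_{ij})]$ on matrices over $M$ is positive. Indeed, it is composed of entrywise applications of maps $R_s$ and conjugations by diagonal matrices.

Since $R$ is unital, $\Phi_t^{a,b}(1)$ has a constant value $k(a,b)$ for large $t$. The kernel $k$ is positive definite. So there are a Hilbert space $L$ and operators $v_a:F\to L$, whose ranges span a dense subspace, with $v_a^*v_b=k(a,b)$. By (3),

$$
v_a^*v_b=\Phi_t^{a,b}(v_{a^t}^*v_{b^t}). \tag{4}
$$

The constant word gives an isometry $v_1$. Replacing $a(0)$ by $a(0)y$ replaces $v_a$ by $v_ay$.

**The endomorphisms.** Fix $t$. Apply Stinespring's construction to the positive definite kernel

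$$
\big((y,a,f),(z,b,f')\big)\mapsto\langle f,\Phi_t^{a,b}(y^*z)f'\rangle .
$$

It gives a normal unital representation of $M$, which we may write as $y\mapsto y\otimes1$ on some $F\otimes E$. It also gives operators $w_a:F\to F\otimes E$ with

$$
w_a^*(y\otimes1)w_b=\Phi_t^{a,b}(y),
$$

such that the vectors $(y\otimes1)w_af$ are total. The operator $w_a$ depends only on $a|_{[0,t)}$.

By (4), the formula $Uv_a=(v_{a^t}\otimes1)w_a$ defines an isometry $U:L\to L\otimes E$. The parts $a|_{[0,t)}$ and $a^t$ of a word can be chosen independently. Hence the range of $U$ contains all vectors $(v_by\otimes1)w_af$, and $U$ is unitary.

Thus $\theta_t(x)=U^*(x\otimes1)U$ is a normal unital $*$-endomorphism of $B(L)$, and

$$
v_a^*\theta_t(x)v_b=\Phi_t^{a,b}(v_{a^t}^*\,x\,v_{b^t}). \tag{5}
$$

By (3) and (5), $\theta$ is a semigroup with $\theta_0=\mathrm{id}$. Taking $a=b=1$ gives $v_1^*\theta_t(v_1yv_1^*)v_1=R_t(y)$.

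**Separability.** A contraction semigroup on a Banach space that is weakly continuous at $0$ is strongly continuous [16, §IX.1]. Applied to the predual, this shows that $t\mapsto\rho\circ R_t$ is norm continuous for every normal functional $\rho$. Suppose $t_n\to t$ and $y_n\to y$ strongly. Then the Schwarz inequality gives

$$
\|R_{t_n}(y_n-y)f\|^2\le\big\langle f,R_{t_n}\big((y_n-y)^*(y_n-y)\big)f\big\rangle\to0,
$$

so $R_{t_n}(y_n)\to R_t(y)$ strongly.

Write $a_n\to a$ if these words are given by lists of distinct times and corresponding values, all of one length, such that the times converge and the values converge $*$-strongly. In that case $k(a_n,a_n)$, $k(a_n,a)$ and $k(a,a_n)$ converge strongly to $k(a,a)$. To see this, split the sequence into finitely many parts according to the relative order of the times of $a_n$ and $a$. On each part the kernels are nested expressions of a fixed shape, and the joint continuity just proved applies. Where two times merge, $R_0=\mathrm{id}$ appears in the limit.

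It follows that $v_{a_n}\to v_a$ strongly. Every word is a limit of words with rational times whose values at those times are finite matrices over $\mathbb Q+i\mathbb Q$, in a fixed orthonormal basis of $F$. Hence $L$ is separable.

**Continuity.** Let $a^\circ$ be $a$ with $a(0)$ replaced by $1$, so that $v_a=v_{a^\circ}a(0)$. As $t\downarrow0$ we have $a^t\to a^\circ$, so $v_{a^t}\to v_{a^\circ}$ strongly and boundedly. For small $t>0$, equation (5) reads

$$
v_a^*\theta_t(x)v_b=a(0)^*R_t(v_{a^t}^*\,x\,v_{b^t})\,b(0).
$$

Since $\rho\circ R_t\to\rho$ in norm for every normal $\rho$, this tends weakly to $v_a^*xv_b$. So $\theta_t(x)\to x$ $\sigma$-weakly as $t\downarrow0$. By the same result of [16], applied to the predual of $\theta$, the map $t\mapsto\theta_t(x)$ is weakly continuous on $[0,\infty)$, and hence strongly continuous.

If $\dim L<\infty$, replace $\theta_t$ by $\theta_t\otimes\mathrm{id}$ on $B(L\otimes\ell^2)$, and $v_1$ by $f\mapsto v_1f\otimes\delta_0$. ∎
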